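\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}

\title{Real-rootedness for factor statistics on Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a word that is a prefix of a Dyck word and cannot overlap itself. We prove that, for every $n$, the polynomial counting Dyck paths of semilength $n$ by occurrences of $\sigma$ is real-rooted. Fixing the number of peaks as well gives a refinement of the Narayana numbers. Its generating polynomial has at most two nonreal zeros, and none for an infinite class of factors that contains the case $\sigma=UUD$ of B\'ona et al. For unrestricted lattice paths, every factor that cannot overlap itself has a real-rooted distribution. The proofs rest on an extension of Laguerre's theorem to multipliers with poles, which gives a floor-function test for the real-rootedness of polynomials whose coefficients are ratios of factorials. We apply it also to subtree counts, multinomial coefficients and hypergeometric polynomials. Finally, by a separate argument, we prove the conjecture of Fu, Lin, and Zeng that the descent polynomials of separable permutations are real-rooted.
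\end{abstract}

\maketitle

\section{Introduction}

A word in the letters $U$ and $D$ can be read as a lattice path with steps $U=(1,1)$ and $D=(1,-1)$. It is a \emph{ballot word} if none of its prefixes has more $D$'s than $U$'s. A ballot word with $n$ copies of each letter is a \emph{Dyck path} of \emph{semilength} $n$. A \emph{factor} of a word is a block of consecutive letters, and a factor $UD$ is a \emph{peak}. Dyck paths of semilength $n$ with $k$ peaks are counted by the Narayana number $N_{n,k}=\frac1n\binom nk\binom n{k-1}$. A classical property of these numbers is that $\sum_k N_{n,k}t^k$ is \emph{real-rooted}, meaning that it has no nonreal zeros.

Much is known about counting longer factors. Short ones were treated in \cite{Deutsch,STT}, general generating functions were found in \cite{MSTT,ABBG}, and \cite{ABBG} also gives Gaussian limit laws. Far less is known about the zeros. B\'ona, Dimitrov, Labelle, Li, Pappe, Vindas-Mel\'endez, and Zhuang \cite{BDL} refined the Narayana numbers by the number of $UUD$-factors and showed that the resulting polynomials are real-rooted. Wang and Zhang \cite{WZ} then proved their interlacing conjectures. Our aim is to show that real-rootedness holds for factors of any length, under two simple hypotheses.

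A word $\sigma$ of length at least $2$ is \emph{unbordered} if no nonempty proper prefix of $\sigma$ is also a suffix. Write $\sigma(\pi)$ for the number of occurrences of $\sigma$ as a factor of $\pi$, and let
\[
C_n^\sigma(t)=\sum_\pi t^{\sigma(\pi)},
\]
where $\pi$ runs over the Dyck paths of semilength $n$. Our main result is the following.

\begin{thm}\label{th:main}
If $\sigma$ is an unbordered ballot word, then $C_n^\sigma(t)$ is real-rooted for all $n$.
\end{thm}

\noindent For example, $C_6^{UUDD}(t)=35+69t+27t^2+t^3$. Reflecting paths in a vertical line gives the same conclusion for unbordered suffixes of Dyck paths. The theorem thus covers every word $U^aD^b$ with $a,b\ge1$, every word $U\pi D$ with $\pi$ a Dyck path, and every word
\begin{equation}\label{eq:extended}
U^{r_1}DU^{r_2}D\cdots U^{r_p}D\qquad\text{with } r_1>r_2,\dots,r_p\ge1 .
\end{equation}
Neither hypothesis on $\sigma$ can be dropped (Proposition~\ref{pr:sharp}).

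Now let $W^\sigma_{n,k}(t)$ be the part of $C_n^\sigma(t)$ that comes from paths with $k$ peaks. Its coefficients refine $N_{n,k}$, and $W^{UUD}_{n,k}(t)$ is the polynomial studied in \cite{BDL}.

\begin{thm}\label{th:peaks}
Let $\sigma$ be an unbordered word in $U$ and $D$ that begins with $U$.
\begin{enumerate}
\item[(a)] If $\sigma$ is a ballot word and $1\le k\le n$, then $W^\sigma_{n,k}(t)$ has at most two nonreal zeros. It is real-rooted if $\sigma$ has only one peak, or at most one $DD$-factor.
\item[(b)] For $0\le k\le\min(n_U,n_D)$, the sum of $t^{\sigma(\pi)}$ over all words $\pi$ with $n_U$ letters $U$, $n_D$ letters $D$ and $k$ peaks is real-rooted.
\end{enumerate}
\end{thm}

\noindent Part (a) gives real-rootedness for all the words \eqref{eq:extended}. For general $\sigma$ we have not been able to exclude the last pair of nonreal zeros.

Theorem~\ref{th:main} follows, by the cycle lemma, from a result on words over any alphabet. The \emph{content} of a word records how often each letter appears. A set $\F$ of words of a common length $L\ge2$ is \emph{nonoverlapping} if no nonempty proper prefix of a member is a suffix of a member.

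\begin{thm}\label{th:words}
Let $\F$ be a nonoverlapping set of words that share one content, with $r$ distinct letters. Count the words of any prescribed content by their number of factors in $\F$. The resulting polynomial has at most $r-2$ nonreal zeros. If factors are read cyclically, it has at most $r-1$.
\end{thm}

\noindent Nonreal zeros come in pairs, so we get real-rootedness for $r\le3$, and for $r=2$ in the cyclic case. With six letters real-rootedness can fail.

After the substitution $t=1+u$, all these polynomials have ratios of factorials as coefficients, so they take the form $\sum_j\binom Jj E(j)u^j$ with $E$ a quotient of gamma functions. Laguerre's theorem on multiplier sequences would apply if $E$ were entire, but poles appear already for $\sigma=UUDD$. We show that a pole does no harm if enough zeros precede it.

Fix an integer $J\ge1$. Call a function \emph{$J$-admissible} if it has the form
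\begin{equation}\label{eq:adm}
E(s)=Ce^{\kappa s}\,\frac{\prod_l(1-s/\zeta_l)e^{s/\zeta_l}}{\prod_i(1-s/\rho_i)e^{s/\rho_i}},
\end{equation}
where $C\ne0$ and $\kappa$ are real, the zeros $\zeta_l$ and the poles $\rho_i$ are real numbers greater than $J$, and $\sum\zeta_l^{-2}+\sum\rho_i^{-2}<\infty$. The products may be finite or empty. Let $Z(x)$ be the number of zeros minus the number of poles of $E$ in $(J,x]$, counted with multiplicity.

\begin{thm}\label{th:criterion}
Let $E$ be $J$-admissible and let $\nu\ge0$ be an integer. If $Z(\rho)\ge J-1-\nu$ at every pole $\rho$ of $E$, then
\[
P(u)=\sum_{j=0}^J\binom Jj E(j)\,u^j
\]
has at most $\nu$ nonreal zeros. In particular, $P$ is real-rooted if $Z(\rho)\ge J-2$ at every pole.
\end{thm}

\noindent The bound $J-2$ is best possible (Remark~\ref{rk:best}), and it is exactly the bound that Dyck paths provide.

Our last result concerns a weighted count of Dyck paths that needs a different argument. A permutation is \emph{separable} if it can be built from the permutation $1$ by direct and skew sums. Let $S_n(t)$ count the separable permutations of length $n$ by descents. Fu, Lin, and Zeng proved that $S_n(t)$ is $\gamma$-positive and conjectured that it is real-rooted \cite[Conjecture~5.2]{FLZ}. The other half of their conjecture, on derangements, was recently settled by Alexandersson \cite{Alex}.

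\begin{thm}\label{th:sep}
For all $n\ge1$, the polynomial $S_n(t)$ has $n-1$ distinct negative zeros.
\end{thm}

Several earlier results are close to ours. The proof for $UUD$ in \cite{BDL} uses Malo's theorem on Hadamard products. Mart\'inez-Finkelshtein, Morales, and Perales \cite{MMP} use a related product to treat hypergeometric polynomials one gamma quotient at a time, whereas Theorem~\ref{th:criterion} pools the zeros of all the quotients. Meromorphic multipliers were studied by Craven and Csordas \cite{CC}. Yu \cite{Yu} proved real-rootedness along finite lines of Pascal's triangle, a result we extend in Corollary~\ref{co:pascal}. Our proof of Theorem~\ref{th:criterion} follows the classical argument that locates zeros by orthogonality; weights of the kind we use occur in work of Wolfs \cite{Wolfs} on multiple orthogonal polynomials. The main step is to bound the zeros of these weights by a Newton expansion at the zeros of $E$. We claim no novelty for the counting formulas, which are the simplest case of the cluster method \cite{GJ}.

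The paper is organized as follows.
\begin{itemize}
\item Section~\ref{s:prelim} recalls the cycle lemma and two facts about sign changes.
\item Section~\ref{s:criterion} proves Theorem~\ref{th:criterion} and restates it for factorials.
\item Section~\ref{s:factors} proves Theorems~\ref{th:main}--\ref{th:words} and examines their hypotheses.
\item Section~\ref{s:apps} gives further applications.
\item Section~\ref{s:sep} proves Theorem~\ref{th:sep} and closes with two questions.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Zeros are counted with multiplicity unless we say that they are distinct. We write $\fl x_+=\max(\fl x,0)$.

\subsection{Words and the cycle lemma}

A \emph{cyclic occurrence} of a word $\sigma$ in $\pi_1\cdots\pi_N$ is an index $i\in\{1,\dots,N\}$ such that $\pi_i\pi_{i+1}\cdots$, with indices taken modulo $N$, begins with $\sigma$. Two distinct occurrences of members of a nonoverlapping set never share a letter, whether they are ordinary or cyclic.

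Fix $d\ge2$, and give $U$ the weight $d-1$ and $D$ the weight $-1$. A \emph{code} is a word of weight $-1$ whose proper prefixes all have nonnegative weight. Every nonempty suffix of a code has negative weight. For $d=2$, the codes are the words $\pi D$ with $\pi$ a Dyck path.

\begin{lemma}[Cycle lemma \cite{DM}]\label{le:cycle}
Every word of length $N$ and weight $-1$ arises from exactly one code by exactly one of the $N$ cyclic shifts.
\end{lemma}

\begin{lemma}\label{le:ballot}
If $\sigma$ is a nonempty ballot word and $\pi$ is a Dyck path, then $\sigma$ has exactly $\sigma(\pi)$ cyclic occurrences in $\pi D$.
\end{lemma}

\begin{proof}
If a cyclic occurrence reached the last letter, then a nonempty suffix of $\pi D$ would be a prefix of $\sigma$. Such a suffix has more $D$'s than $U$'s, so this is impossible.
\end{proof}

\subsection{Sign changes}

Let $\var(c)$ be the number of sign changes in a real sequence $c$, with zeros ignored. The next two lemmas are standard in total positivity \cite{Karlin}, and we include their short proofs.

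\begin{lemma}\label{le:bidiag}
Let $c=(c_1,\dots,c_m)$, put $c_0=c_{m+1}=0$, and let $c'_l=c_{l-1}+\lambda_lc_l$ for $1\le l\le m+1$. If $\lambda_1,\dots,\lambda_m\ge0$, then $\var(c')\le\var(c)$.
\end{lemma}

\begin{proof}
Insert each $c_l'$ between $c_{l-1}$ and $c_l$. It is a nonnegative combination of these two terms, so no sign change is created. Deleting the original terms creates none either.
\end{proof}

For functions on $[0,\infty)$, let $(f*g)(y)=\int_0^yf(y-z)g(z)\,dz$. Given real numbers $\zeta_1,\dots,\zeta_N$, put
\[
g_l=e^{-\zeta_ly}*e^{-\zeta_{l+1}y}*\cdots*e^{-\zeta_Ny}\qquad(1\le l\le N).
\]
These functions are real analytic, and for $s<\min_i\zeta_i$ we have
\begin{equation}\label{eq:laplace}
\int_0^\infty g_l(y)e^{sy}\,dy=\prod_{i=l}^N\frac1{\zeta_i-s}.
\end{equation}

\begin{lemma}\label{le:descartes}
If $c=(c_1,\dots,c_N)\ne0$, then $g=\sum_lc_lg_l$ has at most $\var(c)$ zeros in $(0,\infty)$.
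\end{lemma}

\begin{proof}
We use induction on $N$, and show at the same time that just to the right of $0$ the function $g$ has the sign of the last nonzero $c_l$. Both claims are clear if $\tilde c=(c_1,\dots,c_{N-1})$ is zero or empty. Otherwise let $\tilde g$ be the function built from $\tilde c$ and $\zeta_1,\dots,\zeta_{N-1}$. Then
\[
G(y):=e^{\zeta_Ny}g(y)=c_N+\int_0^ye^{\zeta_Nz}\tilde g(z)\,dz,
\]
which gives the claim about the sign.

By induction $G'$ has at most $\var(\tilde c)$ positive zeros, so $G$ has finitely many. Suppose that $G$ has $m\ge1$ positive zeros, the smallest being $y_1$. By Rolle's theorem, $G'$ has at least $m-1$ zeros in $[y_1,\infty)$. Thus $m\le\var(\tilde c)+1$, which suffices unless $\var(c)=\var(\tilde c)$. In that case $c_N$ is zero or has the sign that $\tilde g$ has near $0$. Then $|G|$ increases at first, so $G'$ has a further zero in $(0,y_1)$. Hence $m\le\var(\tilde c)$.
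\end{proof}

\section{A criterion for real-rootedness}\label{s:criterion}

\subsection{Proof of Theorem~\ref{th:criterion}}

We begin with rational multipliers.

\begin{lemma}\label{le:rational}
Let $1\le d\le J$, $M\ge0$ and $N\ge M+d$. Let $J<\zeta_1\le\dots\le\zeta_N$, and let $\rho_1,\dots,\rho_M$ satisfy $\rho_i\ge\zeta_{i+d-1}$ for all $i$. If
\[
E(s)=\frac{(\zeta_1-s)\cdots(\zeta_N-s)}{(\rho_1-s)\cdots(\rho_M-s)},
\]
then $P(u)=\sum_j\binom JjE(j)u^j$ has at least $d$ distinct zeros in $(-\infty,-1)$.
\end{lemma}

\begin{proof}
The polynomials $b_l(s)=\prod_{i<l}(\zeta_i-s)$, for $1\le l\le N$, form a basis of the polynomials of degree less than $N$. For a real polynomial $Q$ of degree less than $d$, define numbers $c_l$ and a function $g_Q$ by
\[
Q(s)\prod_{i=1}^M(\rho_i-s)=\sum_{l=1}^Nc_lb_l(s),\qquad g_Q=\sum_{l=1}^Nc_lg_l .
\]
The map $Q\mapsto g_Q$ is linear, and it has two further properties.

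First, if $Q\ne0$, then $g_Q$ has at most $\deg Q$ zeros in $(0,\infty)$. To see this, expand $Q$ itself in the basis $(b_l)$. Only the first $\deg Q+1$ coefficients can be nonzero, so they have at most $\deg Q$ sign changes. Now multiply by $\rho_1-s,\dots,\rho_M-s$ in turn, using
\[
(\rho_i-s)\,b_l=b_{l+1}+(\rho_i-\zeta_l)\,b_l .
\]
Just before the $i$th multiplication, only the $b_l$ with $l\le i+d-1$ occur, and for these $\rho_i-\zeta_l\ge0$. By Lemma~\ref{le:bidiag}, the number of sign changes never increases. So $\var(c)\le\deg Q$, and Lemma~\ref{le:descartes} gives the claim.

Second, $g_Q$ is orthogonal to $f(y)=P(-e^y)$. Indeed, \eqref{eq:laplace} gives
\[
\int_0^\infty g_Q(y)e^{sy}\,dy=\frac{\sum_lc_lb_l(s)}{\prod_i(\zeta_i-s)}=\frac{Q(s)}{E(s)}\qquad(s\le J).
\]
Since $\deg Q<J$, it follows that
\begin{equation}\label{eq:orth}
\int_0^\infty f(y)g_Q(y)\,dy=\sum_{j=0}^J(-1)^j\binom JjQ(j)=0 .
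\end{equation}

Suppose that $f$ changes sign in $(0,\infty)$ at exactly $m<d$ points $y_1,\dots,y_m$. By linear algebra, some $Q\ne0$ of degree at most $m$ has $g_Q(y_1)=\dots=g_Q(y_m)=0$. By the first property, these zeros of $g_Q$ are simple and there are no others. Then $fg_Q$ does not change sign and is not identically zero, contradicting \eqref{eq:orth}. So $f$ has at least $d$ distinct positive zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
We may assume that $d=J-\nu\ge1$. Multiplying $E$ by a real function $C'e^{\kappa's}$ only rescales $P$ and $u$. Also, by continuity of zeros, having at most $\nu$ nonreal zeros is preserved by limits among polynomials of degree $J$.

Truncate both products in \eqref{eq:adm} to the zeros and poles in $(J,X]$. This leaves $Z$ unchanged at the remaining poles, and we recover $E(0),\dots,E(J)$ as $X\to\infty$. So we may assume that $E$ is rational, with poles $\rho_1\le\dots\le\rho_M$. Next multiply $E$ by a fixed power of $1-s/X$, which does not decrease $Z$, and again let $X\to\infty$. So we may also assume that $E$ has $N\ge M+d$ zeros $\zeta_1\le\dots\le\zeta_N$.

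The interval $(J,\rho_i]$ contains at least $i$ poles, and $Z(\rho_i)\ge d-1$. It therefore contains at least $i+d-1$ zeros, that is, $\rho_i\ge\zeta_{i+d-1}$. By Lemma~\ref{le:rational}, at least $d$ of the $J$ zeros of $P$ are real. The last assertion is the case $\nu=1$.
\end{proof}

\begin{rmk}\label{rk:best}
For no $J\ge3$ can $J-2$ be replaced by $J-3$. Take $J<\zeta<\rho$, a small $\delta>0$, and
\[
E(s)=(\zeta-s)^{J-3}\,\frac{\rho-\delta-s}{\rho-s},
\]
so that $Z(\rho)=J-3$. Then $P=P_0-\delta P_1$, where $P_0(u)=\sum_j\binom Jj(\zeta-j)^{J-3}u^j$ has a triple zero at $-1$ and
\[
P_1(-1)=\sum_j(-1)^j\binom Jj\frac{(\zeta-j)^{J-3}}{\rho-j}
=\frac{(-1)^JJ!\,(\zeta-\rho)^{J-3}}{\rho(\rho-1)\cdots(\rho-J)}\ne0 .
\]
The triple zero splits in the directions of the three cube roots of a nonzero real number, so two zeros of $P$ are nonreal.
\end{rmk}

\subsection{Ratios of factorials}

For factorials, the criterion becomes an inequality between floor functions, much like Landau's test for integrality.

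\begin{cor}\label{co:floor}
Let $A_i,\alpha_i,B_l,\beta_l$ be finitely many nonnegative integers, with some $\beta_l>0$. Let $J$ be the largest integer such that $B_l\ge\beta_lJ$ for all $l$, and assume that $A_i\ge\alpha_iJ$ for all $i$. Put
\[
\Delta(x)=\sum_l\fl{\beta_lx-B_l}_+-\sum_i\fl{\alpha_ix-A_i}_+-\fl x ,
\]
and call $x$ a \emph{test point} if some $\alpha_ix-A_i$ is a positive integer. If $\nu\ge0$ is an integer and $\Delta(x)\ge-1-\nu$ at every test point, then
\[
\sum_{j=0}^J\frac{\prod_i(A_i-\alpha_ij)!}{j!\,\prod_l(B_l-\beta_lj)!}\,u^j
\]
has at most $\nu$ nonreal zeros. In particular, it is real-rooted if $\Delta(x)\ge-2$ at every test point.
\end{cor}

\begin{proof}
We may assume that $J\ge1$. The polynomial equals $\frac1{J!}\sum_j\binom JjE(j)u^j$, where
\[
E(s)=\frac{\Gamma(J+1-s)\prod_i\Gamma(A_i+1-\alpha_is)}{\prod_l\Gamma(B_l+1-\beta_ls)} .
\]
The reciprocal of each gamma factor is a real entire function of order at most one, with all its zeros in $(J,\infty)$. By Hadamard's factorization theorem, $E$ is $J$-admissible. A factor $\Gamma(B+1-\beta s)$ has $\fl{\beta x-B}_+$ poles up to $x$, so $Z(x)=J+\Delta(x)$ for $x>J$.

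Some $l$ has $\beta_l(J+1)\ge B_l+1$, and for this $l$ the quotient $\Gamma(J+1-s)/\Gamma(B_l+1-\beta_ls)$ is entire. Hence every pole of $E$ is a test point, and Theorem~\ref{th:criterion} applies.
\end{proof}

\section{Zeros of the factor polynomials}\label{s:factors}

In this section $t=1+u$. The coefficient of $u^j$ in a polynomial that counts occurrences is then the number of words with $j$ \emph{marked} occurrences.

Let $\F$ be a nonoverlapping set of words of length $L$. Since marked occurrences are disjoint, a word of length $N$ with $j$ of them is the same thing as a sequence of $N_j=N-(L-1)j$ \emph{tiles}. Of these, $j$ are \emph{long} tiles carrying members of $\F$, and the rest carry single letters. For cyclic occurrences we have the following.

\begin{lemma}\label{le:tiles}
Consider a set of $T$ such sequences of tiles that is closed under cyclic shifts of the tiles. Laying these sequences around $\mathbb Z/N$ in all possible positions produces exactly $NT/N_j$ words with $j$ marked cyclic occurrences.
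\end{lemma}

\begin{proof}
Choosing such a marked word and one of its $N_j$ tiles is the same as choosing one of the $T$ sequences and one of $N$ positions at which it starts.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:words} and~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:words}]
Let the $i$th letter appear $a_i$ times in each member of $\F$ and $m_i$ times in the words being counted. Put $L=\sum a_i$ and $N=\sum m_i$. Note that $r\ge2$, since a power of one letter overlaps itself. Let $J$ be the largest integer with $m_i\ge a_iJ$ for all $i$. We may assume that $J\ge1$, as otherwise the polynomial is constant.

Put $\eps=0$ for ordinary occurrences and $\eps=1$ for cyclic ones. Counting sequences of tiles, and using Lemma~\ref{le:tiles} if $\eps=1$, we find that the polynomial is
\begin{equation}\label{eq:words}
N^\eps\sum_{j=0}^J\frac{(N-\eps-(L-1)j)!}{j!\,\prod_i(m_i-a_ij)!}\,(|\F|u)^j .
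\end{equation}
Since $N\ge LJ$, we have $N-\eps\ge(L-1)J$, so Corollary~\ref{co:floor} applies.

At a test point, $(L-1)x$ is an integer greater than $N-\eps$. In particular $\fl{Lx}=(L-1)x+\fl x$. Exactly $r$ of the $a_i$ are nonzero, so $\sum_i\fl{a_ix}\ge\fl{Lx}-(r-1)$. Therefore
\begin{align*}
\Delta(x)&\ge\sum_i\bigl(\fl{a_ix}-m_i\bigr)-\bigl((L-1)x-N+\eps\bigr)-\fl x\\
&=\sum_i\fl{a_ix}-\fl{Lx}-\eps\ \ge\ -(r-1)-\eps .
\end{align*}
Thus we may take $\nu=r-2+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{le:cycle} and~\ref{le:ballot}, the polynomial $(2n+1)C_n^\sigma(t)$ counts all words with $n$ letters $U$ and $n+1$ letters $D$ by cyclic occurrences of $\sigma$. By Theorem~\ref{th:words} with $r=2$, it has at most one nonreal zero, and hence none.
\end{proof}

The same proof applies to any nonoverlapping set of ballot words with a common content. If $\sigma$ has $a$ letters $U$ and $b$ letters $D$, then \eqref{eq:words} reads
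\[
C_n^\sigma(t)=\sum_j\frac{(2n-(a+b-1)j)!}{j!\,(n-aj)!\,(n+1-bj)!}\,(t-1)^j .
\]

\subsection{Proof of Theorem~\ref{th:peaks}}

Let $\sigma$ be unbordered and begin with $U$, so that it ends with $D$. Suppose that it has $a$ letters $U$, $b$ letters $D$ and $p$ peaks. For part (b) put $\eps=0$. For part (a) put $\eps=1$, $n_U=n$ and $n_D=n+1$. Given $j$, write
\[
k'=k-(p-1)j,\qquad n_U'=n_U-(a-1)j,\qquad n_D'=n_D-(b-1)j .
\]

\begin{lemma}\label{le:peaks}
In either part of Theorem~\ref{th:peaks}, the coefficient of $u^j$ is
\begin{equation}\label{eq:peaks}
\frac{(n'_U-\eps)!\,(n'_D-\eps)!}{j!\,(k'-j)!\,(k'-\eps)!\,(n'_U-k')!\,(n'_D-k')!}
\end{equation}
if all arguments in the denominator are nonnegative, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Replace the word $\sigma$ on each long tile by $UD$. Both words begin with $U$ and end with $D$, so no peak crosses the boundary of a long tile. The new word thus has $n'_U$ letters $U$, $n'_D$ letters $D$ and $k'$ peaks, of which $j$ are marked. This operation is reversible.

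In part (b), the number of such marked words is $\binom{k'}j\binom{n'_U}{k'}\binom{n'_D}{k'}$ if $j\le k'\le\min(n'_U,n'_D)$, and $0$ otherwise. This agrees with \eqref{eq:peaks}.

In part (a), read both peaks and occurrences cyclically. Let $N=2n+1$, and let $T$ be the number of sequences of tiles, $j$ of them long, that spell a word with $n$ letters $U$, $n+1$ letters $D$ and $k$ cyclic peaks. Lemma~\ref{le:ballot} applies to both $\sigma$ and $UD$. Together with Lemmas~\ref{le:cycle} and~\ref{le:tiles}, it shows that the coefficient is $T/N_j$.

After the replacement the length is $N'=n_U'+n_D'$. By Lemma~\ref{le:tiles} for the word $UD$, the number of marked words of this length is $N'T/N_j$. They exist only if $\max(1,j)\le k'\le\min(n'_U,n'_D)$. A word on $\mathbb Z/N'$ with $k'$ cyclic peaks and a distinguished run of $U$'s is given by a starting position and by compositions of $n'_U$ and $n'_D$ into $k'$ parts. Hence
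\[
\frac{N'T}{N_j}=\binom{k'}j\frac{N'}{k'}\binom{n'_U-1}{k'-1}\binom{n'_D-1}{k'-1},
\]
and dividing by $N'$ gives \eqref{eq:peaks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:peaks}]
We have $a,b\ge p\ge1$, and each argument in the numerator of \eqref{eq:peaks} is a sum of two arguments in the denominator. So Corollary~\ref{co:floor} applies. Put
\[
X=(p-1)x-k+\eps,\qquad Y_1=(a-p)x-n_U+k,\qquad Y_2=(b-p)x-n_D+k .
\]
Then
\begin{align*}
\Delta(x)={}&\bigl(\fl{X+x-\eps}_++\fl{Y_1}_+-\fl{X+Y_1}_+-\fl x\bigr)\\
&+\bigl(\fl X_++\fl{Y_2}_+-\fl{X+Y_2}_+\bigr).
\end{align*}
Let $\chi(y,z)=\fl{y+z}-\fl y-\fl z$, which is $0$ or $1$ and depends only on $y$ and $z$ modulo $1$. At a test point one of $X+Y_1$ and $X+Y_2$ is positive. As $\Delta$ is symmetric in $Y_1$ and $Y_2$, we may suppose that it is $X+Y_1$. The first bracket is then at least $-\eps+\chi(X,x)-\chi(X,Y_1)$, and the second is always at least $-\chi(X,Y_2)$. So at every test point
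\begin{equation}\label{eq:carry}
\Delta(x)\ge-\eps+\chi(X,x)-\chi(X,Y_1)-\chi(X,Y_2)\ge-2-\eps .
\end{equation}
This proves (b) and the first assertion of (a).

If $p=1$, then $X$ is an integer and all three values of $\chi$ vanish. The number of $DD$-factors of $\sigma$ is $b-p$. If $b-p=0$, then $Y_2$ is an integer and $\chi(X,Y_2)=0$. If $b-p=1$, then $\chi(X,Y_2)=\chi(X,x)$. In each case \eqref{eq:carry} gives $\Delta(x)\ge-2$, which completes the proof of (a).
\end{proof}

\subsection{The role of the hypotheses}

\begin{prop}\label{pr:sharp}
None of the following polynomials is real-rooted:
\begin{enumerate}
\item[(a)] $C_4^\sigma(t)$, for the bordered ballot word $\sigma=UDU$;
\item[(b)] $C_{4h}^\sigma(t)$, for the unbordered word $\sigma=D^hU^h$ with $h$ even and sufficiently large;
\item[(c)] the polynomial counting the rearrangements of $112233445566$ by occurrences of $123456$.
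\end{enumerate}
\end{prop}

\begin{proof}
In (a) the polynomial is $4+6t+3t^2+t^3=(1+t)(4+2t+t^2)$. In (c), formula \eqref{eq:words} gives $7484400+5040u+u^2$, whose discriminant is negative.

For (b), write $C_{4h}^\sigma(1+u)=\sum_jc_ju^j$, and let $H_m$ be the number of Dyck paths of semilength $m$ that reach height $h$. Deleting $j\ge1$ marked occurrences leaves such a path, and occurrences can be inserted at any point of height at least $h$. Hence $c_1\le(6h+1)H_{3h}$ and $c_2\ge H_{2h}$.

The reflection principle gives $H_{3h}\le\binom{6h}{2h}\le(729/16)^h$. Counting the paths whose midpoint has height $h$, by the ballot formula, gives $H_{2h}\ge\frac14\binom{2h}{h/2}^2=(256/27)^{h+o(h)}$. Finally, $c_0$ is a Catalan number, of size $256^{h+o(h)}$. Since
\[
(729/16)^2<2076<2427<256^2/27,
\]
we have $c_1^2<c_0c_2$ for large $h$. This violates Newton's inequalities.
\end{proof}

\section{Further generalizations and applications}\label{s:apps}

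\subsection{Log-concavity and limit laws}

The following holds for every $n$, so it also gives limit laws for factors that grow with $n$.

\begin{cor}\label{co:prob}
Let $\sigma$ be an unbordered ballot word, and let $\pi$ be a uniformly random Dyck path of semilength $n$. Then $\sigma(\pi)$ is distributed as a sum of independent Bernoulli variables, and its distribution is log-concave and unimodal. If its standard deviation $s$ is positive, then its standardized distribution function differs from the standard normal one by at most $1/s$.
\end{cor}

\begin{proof}
By Theorem~\ref{th:main}, the probability generating function is a product of factors $1-q+qt$ with $0\le q\le1$. The remaining claims follow from Newton's inequalities and the Berry--Esseen theorem; see \cite{Pitman}.
\end{proof}

\subsection{Subtree counts}

The \emph{fringe subtree} at a vertex of a rooted tree consists of that vertex and all its descendants. Asymptotic normality of fringe subtree counts is known in great generality \cite{Janson}. The next result gives the conclusions of Corollary~\ref{co:prob} at every size.

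\begin{cor}
Let $\mathcal T$ be a set of plane trees, all with the same number of vertices. Count the plane trees of a given size by the number of nonroot vertices whose fringe subtree lies in $\mathcal T$. The resulting polynomial is real-rooted. For each $d\ge2$, the same holds within the class of plane trees in which every vertex has $0$ or $d$ children.
\end{cor}

\begin{proof}
The contour walk turns plane trees into Dyck paths, and fringe subtrees at nonroot vertices into factors $U\pi D$ with $\pi$ a Dyck path. A nonempty proper prefix of such a factor has more $U$'s than $D$'s, and no suffix does. So $\mathcal T$ corresponds to a nonoverlapping set of ballot words with a common content, and the proof of Theorem~\ref{th:main} applies.

For the second class, list the vertices in preorder, writing $D$ for a leaf and $U$ for any other vertex. This turns trees into codes, and fringe subtrees into factors that are codes. We may assume that the members of $\mathcal T$ have more than one vertex and are smaller than the trees being counted, since the count is constant otherwise. A proper prefix of a code is never a nonempty suffix of a code. So the codes of $\mathcal T$ are nonoverlapping, and their cyclic occurrences in a code are ordinary occurrences. Now apply Lemma~\ref{le:cycle} and Theorem~\ref{th:words}.
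\end{proof}

\subsection{Multinomial coefficients and hypergeometric polynomials}

The case $\ell=2$ of the next result is Yu's theorem \cite{Yu}, which settled a conjecture of Su and Wang. The example in Proposition~\ref{pr:sharp}(c) shows that it fails for $\ell=7$.

\begin{cor}\label{co:pascal}
Let $\ell\le4$, let $\mathbf m\in\mathbb Z_{\ge0}^\ell$, and let $\mathbf d\in\mathbb Z^\ell$ have both a positive and a negative entry. List the numbers $(x_1+\dots+x_\ell)!/(x_1!\cdots x_\ell!)$ for the points $\mathbf x=\mathbf m+j\mathbf d$ of $\mathbb Z_{\ge0}^\ell$, in order of $j\in\mathbb Z$. This list is the coefficient sequence of a real-rooted polynomial.
\end{cor}

\begin{proof}
Reversing and shifting the list, we may assume that $\alpha=-\sum d_i\ge0$ and that the list starts at $j=0$. Then $0\le m_i<d_i$ for some $i$, so
\[
G(s)=\frac{\Gamma(s+1)}{\prod_{d_i\ge0}\Gamma(m_i+1+d_is)}
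\]
is a real entire function of order at most one with only negative zeros. For such a function, Laguerre's theorem (see \cite{CC}) says that $u^j\mapsto G(j)u^j$ preserves real-rootedness. With $N=\sum m_i$, it therefore suffices to treat the coefficients
\[
\frac{(N-\alpha j)!}{j!\,\prod_{d_i<0}(m_i-|d_i|j)!}.
\]
Let $c\ge1$ be the sum of the positive $d_i$. There are at most three negative $d_i$, and their absolute values add up to $\alpha+c$. At a test point $\alpha x$ is a positive integer, so
\[
\Delta(x)\ge\fl{(\alpha+c)x}-2-N-(\alpha x-N)-\fl x=\fl{cx}-\fl x-2\ge-2 .
\]
Corollary~\ref{co:floor} finishes the proof.
\end{proof}

\begin{cor}
Let $a_1,\dots,a_r,b_1,\dots,b_r$ be positive real numbers, and let $a=\min_ia_i$. If $J\ge1$ and $\sum_i\fl{a-b_i}\ge J-2$, then the polynomial
\[
{}_{r+1}F_r(-J,a_1,\dots,a_r;\,b_1,\dots,b_r;\,u)
\]
is real-rooted.
\end{cor}

\begin{proof}
After changing the sign of $u$ and reversing the coefficients, we get a multiple of the polynomial of Theorem~\ref{th:criterion}, with $E(s)=\prod_i\Gamma(a_i+J-s)/\Gamma(b_i+J-s)$. Every pole has the form $J+y$ with $y\ge a$, and
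\[
Z(J+y)=\sum_i\bigl(\fl{y-b_i+1}_+-\fl{y-a_i+1}_+\bigr).
\]
The $i$th term is at least $\fl{a_i-b_i}$ if $y\ge a_i$, and at least $\fl{y-b_i}$ otherwise. In both cases it is at least $\fl{a-b_i}$.
\end{proof}

Convolving $r$ Jacobi polynomials, as in \cite{MMP}, gives this conclusion when each difference $a_i-b_i$ is a nonnegative integer or exceeds $J-2$. Here, if the $a_i$ are equal, the differences need only add up to about $J$.

\section{Descent polynomials of separable permutations}\label{s:sep}

\subsection{A weighted count of Dyck paths}

The functional equation below is known \cite{FLZ}; we recall its derivation.

\begin{lemma}\label{le:sep}
For all $n\ge1$, we have
\[
S_n(t)=\frac1n\,[v^{n-1}]\left(\frac{(1+v)(1+tv)}{1-tv^2}\right)^n .
\]
\end{lemma}

\begin{proof}
Let $S=\sum_{n\ge1}S_n(t)z^n$. Let $I$ be the part of $S$ coming from permutations that are not direct sums, and $I'$ the part coming from those that are not skew sums. A direct sum creates no new descent and a skew sum creates one, so $S=I/(1-I)=I'/(1-tI')$. The permutation $1$ is counted by both $I$ and $I'$, and every other separable permutation by exactly one of them. Hence
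\[
z=I+I'-S=\frac S{1+S}+\frac S{1+tS}-S=\frac{S(1-tS^2)}{(1+S)(1+tS)},
\]
and Lagrange inversion gives the formula.
\end{proof}

Without the denominator $1-tv^2$, the formula would give $\sum_kN_{n,k}t^{k-1}$. By the cycle lemma, it says that $S_n(t)$ counts Dyck paths of semilength $n-1$, where a maximal run of $U$'s has weight $(1+t)t^i$ if its length is $2i+1$, and $2t^i$ if its length is $2i$. So $S_n(t)$ is a specialization of the joint distribution of the factors $U^rD$ found in \cite{BDL}.

\subsection{Proof of Theorem~\ref{th:sep}}

Define polynomials $M_j(x)$, which are of Meixner--Pollaczek type, by
\[
\sum_{j\ge0}M_j(x)z^j=e^{2x\arctan z}.
\]
Differentiating in $z$ gives $M_0=1$, $M_1=2x$, $M_2=2x^2$ and
\[
(j+1)M_{j+1}=2xM_j-(j-1)M_{j-1}.
\]
By Favard's theorem, the polynomials $M_j(x)/x$ with $j\ge1$ are orthogonal for a positive measure on the real line. So $M_j$ has degree $j$ and is real-rooted.

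\begin{proof}[Proof of Theorem~\ref{th:sep}]
Write $t=-\tau^2$, where $\tau=\tan(\psi/2)$ and $0<\psi<\pi$. In Lemma~\ref{le:sep}, substitute $v=z/\tau$ and put $\theta=2\arctan z$. Since $\tau^{-1}-\tau=2\cot\psi$,
\[
\frac{(1+v)(1+tv)}{1-tv^2}=\frac{1-z^2+2z\cot\psi}{1+z^2}=\cos\theta+\cot\psi\sin\theta=\frac{\sin(\psi+\theta)}{\sin\psi}.
\]
Let $\partial=d/d\psi$. Taylor's formula gives $\sin^n(\psi+\theta)=e^{\theta\partial}\sin^n\psi$ as power series in $\theta$. Extracting the coefficient of $z^{n-1}$, we obtain
\begin{equation}\label{eq:rotation}
S_n(-\tau^2)=\frac{\tau^{n-1}}{n\sin^n\psi}\;M_{n-1}(\partial)\sin^n\psi .
\end{equation}

Up to a nonzero constant, $M_{n-1}(\partial)$ is a product of $n-1$ operators of the form $\partial-\lambda=e^{\lambda\psi}\,\partial\,e^{-\lambda\psi}$ with $\lambda$ real. Apply them one at a time to $\sin^n\psi$. After $j$ steps the function vanishes to order $n-j$ at $0$ and at $\pi$. By Rolle's theorem and induction, it also has at least $j$ distinct zeros in $(0,\pi)$. Taking $j=n-1$ in \eqref{eq:rotation} gives $n-1$ distinct negative zeros of $S_n(t)$, which has degree $n-1$.
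\end{proof}

We close with two questions left open by Theorems~\ref{th:main} and~\ref{th:peaks}. For the first, the estimate \eqref{eq:carry} misses the requirement of Corollary~\ref{co:floor} by one.

\begin{question}
Is $W^\sigma_{n,k}(t)$ real-rooted for every unbordered ballot word $\sigma$?
\end{question}

\begin{question}
For an unbordered ballot word $\sigma$, do the zeros of $C_n^\sigma(t)$ interlace those of $C_{n+1}^\sigma(t)$?
\end{question}

\end{document}
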